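\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calR}{\mathfrak{R}}
\newcommand{\comp}{\mathbb{CC}}
\newcommand{\alg}{\texttt{ForestBCD}}
\newcommand{\Split}{\texttt{Split}}
\newcommand{\Stop}{\texttt{Stop}}
\newcommand{\Move}{\texttt{Move}}
\newcommand{\Raise}{\texttt{Raise}}

\title{Balanced Crown Decomposition from a Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{balanced crown decomposition} divides a vertex-weighted graph into a
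crown whose components weigh less than $\lambda$, a head that separates the
crown from the rest, and a body that is partitioned into connected sets of
weight between $\lambda$ and $3\lambda-3$. Casel, Friedrich, Issac,
Niklanovits and Zeif showed how to compute one whenever every component of
the graph weighs at least $\lambda$, and derived kernels and approximation
algorithms from it.

We give a short, self-contained proof of their theorem, with the same weight
bounds and the same running time. Our algorithm maintains a spanning forest
and one integer label per vertex, and changes them by three simple
operations. It needs no maximum flow, no expansion lemma and no facts about
2-connected graphs.
\end{abstract}

\section{Introduction}

Many partitioning, packing and deletion problems concern the connected
subgraphs that reach a given weight $\lambda$. For all of them it helps to
have a \emph{balanced connected partition}, in which every part is connected
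and has weight within a constant factor of $\lambda$. Such a partition need
not exist. In a large star, for example, the part containing the middle
vertex has to absorb all the leaves.

The star is the simplest instance of a \emph{crown decomposition}, a standard
tool in kernelization~\cite{CFJ04,JMR23}. Here a vertex set, the \emph{head},
separates many small components, the \emph{crown}, from the remaining
\emph{body}. Casel et al.~\cite{CFINZ21} proved that crowns are the only
obstacle to balance. In every graph without components of weight less than
$\lambda$, one can remove a head and a crown so that the body has a connected
partition with weights in $[\lambda,3\lambda-3]$. They call the result a
\emph{balanced crown decomposition} (BCD). It underlies their
3-approximations for \textsc{Max-Min} and \textsc{Min-Max Balanced Connected
Partition}, and their kernels for \textsc{$W$-weight Separator} and
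\textsc{$W$-weight Packing}.

Their proof is long. It analyzes a seven-step algorithm that works with three
kinds of intermediate decomposition and two auxiliary assignments. The
algorithm splits sets by means of $st$-numberings. It redistributes the crown
by a new expansion lemma, which in turn rests on maximum flows and cycle
canceling. We show that all of this can be replaced by exchanging edges in a
spanning forest.

We consider finite simple graphs $G=(V,E,w)$ with positive integer weights
$w\colon V\to\N$. The weight $w(X)$ of a vertex set or subgraph $X$ is the
sum of the weights of its vertices. By $N(X)$ we denote the vertices outside
$X$ that have a neighbor in $X$; this always refers to $G$. We write
$\comp(X)$ for the set of connected components of $G[X]$, and put $n=|V|$ and
$m=|E|$. As in~\cite{CFINZ21}, arithmetic on weights takes constant time, and
running times are stated for $m\ge1$.

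\subsection{Our Contribution}

\begin{enumerate}
\item \textbf{A short proof of the BCD theorem.}
We prove Theorem~7 of~\cite{CFINZ21} in full, including its running time
(Theorem~\ref{thm:bcd}). The proof consists of a basic fact about trees, one
invariant and a counting argument, and it relies on no outside result.

The main idea is to build the crown from subtrees of a spanning forest, and
to join them only two at a time. A tree that is too heavy hands one small
subtree to a neighbor. If this creates a subtree of weight at least $\lambda$
in the tentative crown, that subtree can be cut off as a new tree and nothing
has to be repaired. Vertex labels direct the exchanges. A value missing among
the labels then identifies the head.

\item \textbf{A stronger bound for the head.}
In the decomposition we obtain, every head vertex together with its share of
the crown weighs at least $2\lambda-1$, where the definition asks for
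$\lambda$. This comes at no extra cost and is best possible.
\end{enumerate}

\subsection{Related work}

Crown decompositions go back to Chor, Fellows and Juedes~\cite{CFJ04}.
Versions in which the crown has components of bounded size were developed by
Xiao~\cite{Xiao17} and by Kumar and Lokshtanov~\cite{KL16}. The BCD theorem
is presented in the survey~\cite{JMR23} and applied to vulnerability measures
in~\cite{CFNSZ24}. We know of no earlier proof other than the original one.

That proof is also the work closest to ours, and we keep four of its ideas.
A connected set of weight at least $3\lambda-2$ can either be divided in two
or be cut into small parts at one vertex; we need this only for trees.
Tentative head vertices carry weight at least $2\lambda-1$. The sets assigned
to them need not be whole components of the tentative crown. Finally, the
tentative head is discarded whenever the number of parts grows.

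Our labels follow the push-relabel method of Goldberg and Tarjan~\cite{GT88},
and reading off a cut from a missing label is the well-known gap argument for
that method. Gairing et al.~\cite{GLMM10} adapted push-relabel to move
unsplittable jobs between machines, and Chaudhuri et al.~\cite{CRRT06} used
it to direct edge exchanges in bounded-degree spanning trees. Other local
improvement operations for balanced connected partitions are given by Chen et
al.~\cite{CCLXZ19}. Lemma~\ref{lem:center} is a folklore variant of Jordan's
theorem on tree centroids~\cite{Jordan69}; an edge-weighted form appears, for
instance, in~\cite[Lemma~7]{QCLW26}.

\section{Centers of Weighted Trees}

This section contains the only tool we need. Fix $\lambda\in\N$. A vertex set
or subgraph is \emph{light} if its weight is at most $\lambda-1$, and
\emph{heavy} otherwise. It is \emph{oversized} if its weight is at least
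$3\lambda-2$.

\begin{definition}
Let $T$ be a vertex-weighted tree. The \emph{sides} of an edge $e$ are the
two components of $T-e$, and $e$ is \emph{splitting} if both sides are heavy.
The \emph{branches} at a vertex $h$ are the components of $T-h$, and $h$ is a
\emph{center} of $T$ if all branches at $h$ are light. In a forest, these
notions refer to the tree containing $e$ or $h$.
\end{definition}

\begin{lemma}\label{lem:center}
Every vertex-weighted tree $T$ has a splitting edge or a center. All
splitting edges and centers can be found in linear time. If
$w(T)\ge2\lambda-1$, then $T$ has at most one center.
\end{lemma}

\begin{proof}
If no edge is splitting, direct every edge away from a light side. As $T$ has
no cycle, some vertex has no outgoing edge, and this vertex is a center. For
the running time, root $T$ and compute the weights of all rooted subtrees,
which gives the weights of both sides of every edge.

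Suppose that $h\ne h'$ are centers, and take an edge on the path between
them. One of its sides lies in a branch at $h$ and the other in a branch at
$h'$. Both are light, so $w(T)\le2\lambda-2$.
\end{proof}

\section{Balanced Crown Decomposition}

We first recall the definition from~\cite{CFINZ21}.

\begin{definition}\label{def:bcd}
Let the vertex set of $G=(V,E,w)$ be the disjoint union of three possibly
empty sets $C$, $H$ and $R$. Let $\calR$ be a partition of $R$, and let
$f\colon\comp(C)\to H$. Then $(C,H,\calR,f)$ is a \emph{$\lambda$-balanced
crown decomposition} ($\lambda$-BCD) of $G$ if
\begin{enumerate}[itemsep=0pt]
\item no edge joins $C$ and $R$;
\item every $Q\in\comp(C)$ is light;
\item every $Q\in\comp(C)$ satisfies $f(Q)\in N(Q)$;
\item every $h\in H$ satisfies $w(h)+w(f^{-1}(h))\ge\lambda$, where
$w(f^{-1}(h))$ is the total weight of the components mapped to $h$;
\item every $R'\in\calR$ induces a connected subgraph and satisfies
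$\lambda\le w(R')\le3\lambda-3$.
\end{enumerate}
\end{definition}

\begin{theorem}[Balanced Crown Decomposition Theorem]\label{thm:bcd}
Let $\lambda\in\N$, and let $G=(V,E,w)$ be a vertex-weighted graph whose
connected components all weigh at least $\lambda$. Then $G$ has a
$\lambda$-BCD $(C,H,\calR,f)$ that can be computed in time
$\bigO(k^2\,|V|\,|E|)$, where
$k=|H|+|\calR|\le\min\{w(G)/\lambda,|V|\}$. Moreover, this decomposition
satisfies $w(h)+w(f^{-1}(h))\ge2\lambda-1$ for every $h\in H$.
\end{theorem}

An isolated vertex of $G$ is heavy. We put it into $H$ if it is oversized,
and make it a part of $\calR$ otherwise. So from now on we assume that $G$
has no isolated vertices, and hence that $n\le2m$.

\subsection{Algorithm \alg}

The algorithm maintains a forest $F\subseteq G$ with vertex set $V$, and a
label $d(v)\in\{0,1,2,\dots\}$ for every vertex $v$. The \emph{gap} $g$ is
the least positive integer that is not currently a label.

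Initially, $F$ consists of one spanning tree for each component of $G$, and
all labels are $0$. Every iteration executes the first of the following steps
that applies.

\begin{enumerate}[label=(\Roman*)]
\item \textbf{Split.} If $F$ has a splitting edge, delete one such edge and
reset all labels to $0$.

\item \textbf{Stop.} Otherwise every oversized tree of $F$ has a unique
center, by Lemma~\ref{lem:center}. If all these centers have labels greater
than $g$, stop.

\item \textbf{Move.} Otherwise choose an oversized tree $T$ whose center $h$
has $d(h)<g$. Suppose that there are a branch $Q$ at $h$ and an edge
$uv\in E$ with
\[
u\in Q,\qquad v\notin Q,\qquad d(v)<d(h).
\]
Then delete from $F$ the edge joining $h$ to $Q$, and insert $uv$.

\item \textbf{Raise.} If there are no such $Q$ and $uv$, increase $d(h)$ by
one.
\end{enumerate}

A \Move{} hangs the subtree $Q$ at the vertex $v$, which may lie in $T$ or in
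another tree. Thus $F$ remains a spanning forest with the same number of
trees.

\subsection{The Invariant}

We call a vertex \emph{marked} if its label is positive.

\begin{lemma}\label{lem:inv}
At the start of every iteration, all trees of $F$ are heavy. Moreover, unless
$F$ has a splitting edge, every marked vertex $x$ satisfies:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $x$ is a center of its tree, and this tree weighs at least
$2\lambda-1$;
\item $d(y)\ge d(x)-1$ for every branch $B$ at $x$ and every $y\in N(B)$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:center}, condition~(a) implies that each tree contains at
most one marked vertex. In particular, all labels in a branch at a marked
vertex are $0$.

\begin{proof}
Initially and after a \Split{}, all trees are heavy and no vertex is marked.
Before a \Raise{} or a \Move{} there is no splitting edge, so (a) and (b)
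hold by induction.

Consider a \Raise{}. The vertex $h$ satisfies (a) because it is the center of
an oversized tree. It satisfies (b) with its new label because no \Move{} was
possible. The conditions of the other marked vertices are preserved, since
$F$ is unchanged and no label decreases.

Now consider a \Move{}. As $d(h)>d(v)\ge0$, the vertex $h$ is marked, so all
labels in $Q$ are $0$. First detach $Q$. The rest of $T$ weighs at least
$(3\lambda-2)-(\lambda-1)=2\lambda-1$. Hence (a) and (b) still hold, and all
trees other than $Q$ are heavy.

Next attach $Q$ to the tree $T'$ that now contains $v$, where possibly
$T'=T-Q$. Afterwards all trees are heavy. Conditions (a) and (b) can be
affected only at a marked vertex of $T'$, so assume that $T'$ has such a
vertex $x$. There are two cases.

\emph{Case 1: $v=x$.} Then $Q$ becomes a new branch at $x$. It is light, so
(a) holds. Since $Q$ was a branch at $h$, every $y\in N(Q)$ has
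$d(y)\ge d(h)-1\ge d(x)$, so (b) holds.

\emph{Case 2: $v$ lies in a branch $B$ at $x$.} Then $u\in N(B)$ and
$d(u)=0$, so (b) forces $d(x)=1$. Condition~(b) therefore holds trivially at
$x$ after the \Move{} as well. The branch $B$ grows to $B\cup Q$, and the
other branches at $x$ are unchanged. If $B\cup Q$ is light, then (a) holds.
If it is heavy, then the edge joining it to $x$ is splitting, because the
other side $T'-B$ weighs at least $(2\lambda-1)-(\lambda-1)=\lambda$.
\end{proof}

\subsection{Running Time}

We divide the iterations into \emph{phases}, starting a new phase after each
\Split{}. A phase begins with all labels equal to $0$. Until its closing
\Split{} or \Stop{}, no label decreases and the number of trees is constant.

\begin{lemma}\label{lem:phase}
A phase with $t$ trees ends after $\bigO(tm)$ iterations and can be executed
in time $\bigO(tnm)$.
\end{lemma}

\begin{proof}
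By Lemma~\ref{lem:inv}, at most $t$ vertices get marked in the phase. Hence
$g\le t+1$ throughout. Only labels below $g$ are raised, so each vertex is
raised at most $t+1$ times, and there are at most $t(t+1)$ \Raise{} steps.

To count the \Move{} steps, consider
\[
\Phi=\sum_{xy\in E(F)}\bigl(d(x)+d(y)\bigr),
\]
which starts at $0$ and is never negative. Raising $h$ increases $\Phi$ by at
most $\deg_G(h)$, so the total increase is at most $2(t+1)m$. A \Move{}
replaces an edge contributing $d(h)$ by one contributing $d(v)<d(h)$. Thus
there are at most $2(t+1)m$ \Move{} steps. Since $t\le n\le2m$, the phase has
$\bigO(tm)$ iterations.

By Lemma~\ref{lem:center}, an iteration takes time $\bigO(n)$ apart from the
search for the edge $uv$. This search is needed only if $h$ is marked. The
branches at $h$ are then \emph{pieces}, by which we mean components of the
forest $F$ minus its marked vertices. We keep a table that stores the piece
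of every unmarked vertex and, for every piece, an edge of $G$ leaving it
whose outer end has minimum label (if any edge leaves it). The table can be
built in time $\bigO(m)$, and with it the search takes time $\bigO(n)$.

A \Move{} with $v$ marked changes neither the pieces nor the labels. So we
rebuild the table only after a \Raise{} and after a \Move{} with $v$
unmarked. Such a \Move{} joins two pieces, and hence occurs at most $n$ times
before another vertex gets marked. The table is therefore built
$\bigO(t^2+tn)=\bigO(tn)$ times, and the total time is
$\bigO(tm\cdot n+tn\cdot m)$.
\end{proof}

\subsection{Proof Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:bcd}]
Every phase is finite and every \Split{} adds a tree, so \alg{} stops. Let
$k$ be the final number of trees. They are disjoint and heavy, so
$k\le\min\{w(G)/\lambda,|V|\}$. There are at most $k$ phases, each with at
most $k$ trees. By Lemma~\ref{lem:phase}, the running time is
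$\bigO(k^2nm)$.

When the algorithm stops, $F$ has no splitting edge, so (a) and (b) hold.
Define
\[
H=\{h\in V : d(h)>g\}.
\]
Let $C$ be the union of all branches at vertices of $H$, and put $f(Q)=h$ for
each branch $Q$ at $h\in H$. Let $\calR$ consist of the vertex sets of the
trees that avoid $H$, and let $R$ be their union. Each tree contains at most
one vertex of $H$. Hence $V$ is the disjoint union of $C$, $H$ and $R$, and
$|H|+|\calR|=k$.

Let $Q$ be a branch at $h\in H$, and let $y\in N(Q)$. By (b) we have
$d(y)\ge d(h)-1\ge g$. No vertex has label $g$, so $y\in H$. Thus
$N(Q)\subseteq H$. This shows that the branches at vertices of $H$ are
exactly the components of $G[C]$, and it gives condition~1 of
Definition~\ref{def:bcd}. Condition~3 holds because a branch at $h$ is
adjacent to $h$. By (a), these branches are light and
$w(h)+w(f^{-1}(h))\ge2\lambda-1$ for all $h\in H$. This gives conditions~2
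and~4 and the last statement of the theorem.

Finally, by the stopping rule, every oversized tree has its center in $H$.
The parts of $\calR$ are therefore connected, heavy and not oversized, which
is condition~5.
\end{proof}

The bound $2\lambda-1$ cannot be increased. For $\lambda\ge2$, take $K_{2,5}$
with weight $1$ on the side $\{a,b\}$ and weight $\lambda-1$ on the other
five vertices. In any $\lambda$-BCD, the parts of $\calR$ and the head
vertices with their assigned components partition $V$ into heavy connected
sets. Each of these sets contains $a$ or $b$, so there are at most two. One
of them contains at least three of the five vertices and is oversized, so
$H\ne\varnothing$. Also $|H|\ne1$, since every vertex is light and deleting it
leaves a heavy connected graph. Hence $|H|=2$, and the lighter of the two
sets weighs at most $2\lambda-1$.

\section{Applications of Balanced Crown Decomposition}

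Besides the theorem itself, the applications in~\cite{CFINZ21} use the fact
that the computation can be interrupted once enough disjoint heavy sets have
been found. Our algorithm allows this as well.

\begin{corollary}\label{cor:early}
Let $G$ and $\lambda$ be as in Theorem~\ref{thm:bcd}, and let $\ell\in\N$. In
time $\bigO(\ell^2\,|V|\,|E|)$ one can compute either a partition of $V$ into
at least $\ell$ connected sets of weight at least $\lambda$, or a
$\lambda$-BCD with $|H|+|\calR|<\ell$.
\end{corollary}

\begin{proof}
Run \alg{}, counting the isolated vertices that were set aside as trees. As
soon as there are at least $\ell$ trees, return their vertex sets, which are
heavy by Lemma~\ref{lem:inv}. If this never happens, return the
decomposition. Fewer than $\ell$ phases are executed, each with fewer than
$\ell$ trees, so Lemma~\ref{lem:phase} gives the running time.
\end{proof}

Thus \alg{} can replace the original decomposition algorithm in the kernels
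and approximation algorithms of~\cite{CFINZ21}, with the same time bounds.
The steps that follow the decomposition, such as the min-cost flow used for
the \textsc{Min-Max} objective, remain as given there.

\begin{thebibliography}{99}

\bibitem{CFINZ21}
K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits, and Z.~Zeif.
Balanced crown decomposition for connectivity constraints.
In \emph{ESA 2021}, LIPIcs 204, pages 26:1--26:15, 2021.
Full version: arXiv:2011.04528.

\bibitem{CFNSZ24}
K.~Casel, T.~Friedrich, A.~Niklanovits, K.~Simonov, and Z.~Zeif.
Combining crown structures for vulnerability measures.
In \emph{IPEC 2024}, LIPIcs 321, article~1, 2024. arXiv:2405.02378.

\bibitem{CRRT06}
K.~Chaudhuri, S.~Rao, S.~Riesenfeld, and K.~Talwar.
A push-relabel algorithm for approximating degree bounded MSTs.
In \emph{ICALP 2006}, LNCS 4051, pages 191--201, 2006.

\bibitem{CCLXZ19}
Y.~Chen, Z.-Z.~Chen, G.~Lin, Y.~Xu, and A.~Zhang.
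Approximation algorithms for maximally balanced connected graph partition.
arXiv:1910.02470, 2019.

\bibitem{CFJ04}
B.~Chor, M.~Fellows, and D.~Juedes.
Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps.
In \emph{WG 2004}, LNCS 3353, pages 257--269, 2004.

\bibitem{GLMM10}
M.~Gairing, T.~L\"ucking, M.~Mavronicolas, and B.~Monien.
Computing Nash equilibria for scheduling on restricted parallel links.
\emph{Theory of Computing Systems}, 47(2):405--432, 2010.

\bibitem{GT88}
A.~V.~Goldberg and R.~E.~Tarjan.
A new approach to the maximum-flow problem.
\emph{Journal of the ACM}, 35(4):921--940, 1988.

\bibitem{JMR23}
A.~Jacob, D.~Majumdar, and V.~Raman.
Expansion lemma -- variations and applications to polynomial-time
preprocessing. arXiv:2303.02687, 2023.

\bibitem{Jordan69}
C.~Jordan.
Sur les assemblages de lignes.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 70:185--190, 1869.

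\bibitem{KL16}
M.~Kumar and D.~Lokshtanov.
A $2\ell k$ kernel for $\ell$-component order connectivity.
In \emph{IPEC 2016}, LIPIcs 63, 2016.

\bibitem{QCLW26}
Z.~Qiao, Y.~Chen, G.~Lin, and X.~Wang.
Approximation algorithms for balanced spanning forest problem.
arXiv:2611.39296, 2026.

\bibitem{Xiao17}
M.~Xiao.
Linear kernels for separating a graph into components of bounded size.
\emph{Journal of Computer and System Sciences}, 88:260--270, 2017.

\end{thebibliography}

\end{document}
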